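# Distributed Simulation of Online and Quantum Algorithms in Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic LOCAL simulations of randomized online-LOCAL algorithms for locally checkable labelings in graphs of bounded treewidth. The simulated model subsumes shared randomness, quantum communication with shared entanglement, and all non-signaling distributions. For every $\epsilon>0$, locality $T(n)$ becomes $O(n^{\epsilon}\,T(O(n)))$ rounds, and polylogarithmic locality becomes polylogarithmically many rounds. For quantum algorithms without shared entanglement, the overhead is polylogarithmic at every scale. Such simulations were previously known only for trees, and only in special cases.

Our algorithms first peel the input graph in $O(\log n)$ iterations to find a set of small, well-separated clusters whose removal leaves small components. They then cut the problem around these clusters, using rules extracted from a single run of the online algorithm.

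We also prove that shared randomness gives an exponential speedup on planar graphs. Among the minor-closed classes that are closed under disjoint unions, bounded treewidth therefore characterizes those on which such simulations exist.

## 1 Introduction

**The LOCAL Model.** In the LOCAL model, the nodes of an $n$-node graph have unique identifiers, know $n$, and exchange messages of arbitrary size with their neighbors in synchronous rounds. Only the number of rounds is counted. A *locally checkable labeling* problem (LCL) [20] asks for a labeling of a bounded-degree graph that meets a finite list of constant-radius constraints. Examples are vertex coloring, maximal independent set, and sinkless orientation.

**Stronger Models.** The LOCAL model can be strengthened by shared randomness, quantum communication, or shared entanglement. All resulting output distributions are *non-signaling*: the outputs of a set of nodes after $T$ rounds are unaffected by changes at distance more than $T$. In the *online-LOCAL* model [2], nodes are queried one at a time, and an algorithm with global memory labels each node after seeing its radius-$T$ neighborhood. Akbari et al. [1] introduced the randomized version of this model and proved that it simulates every non-signaling distribution with the same locality. It is thus at least as strong as all the models above.

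These resources do help with LCLs. Balliu et al. [4] constructed an LCL that takes $O(\log n)$ rounds with shared randomness and $\Omega(\sqrt n)$ rounds without it. Quantum speedups for LCLs are shown in [3, 14].

**Distributed Simulations.** Much less is known about when these resources do *not* help. Akbari et al. [1] simulated randomized online-LOCAL algorithms of locality $o(\log\log\log n)$ on rooted trees. They asked whether deterministic or randomized online-LOCAL can be simulated in LOCAL on a broader class of graphs. Balliu et al. [4] asked whether shared randomness helps on trees.

Dhar et al. [13] proved that the super-logarithmic complexities of the two models agree on regular trees without inputs. On arbitrary trees, they turned online locality $o(n)$ into $O(\sqrt n)$ rounds. Recently, d'Amore and Lievonen [12] showed that on trees, locality $n^{o(1)}$ in the *bounded-dependence* model implies $O(\log n)$ deterministic rounds. This model contains quantum algorithms, but not shared randomness or shared entanglement. These two papers are the closest to ours. For general graphs, $T$ quantum rounds can be simulated in $\tilde O(\sqrt{nT})$ classical rounds [3].

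**Bounded Treewidth.** We study the question of Akbari et al. on minor-closed classes of bounded treewidth, such as outerplanar graphs, series-parallel graphs, and all graphs of treewidth at most $k$. There are two reasons for this choice.

**1. The boundary.** The hard instances of [4] contain large grids, while all positive results for online-LOCAL concern trees. It is natural to ask where the behavior changes. Chang [8] proposed minor-closed classes as the setting for such questions about LCLs.

**2. Simulation without classification.** The results of [12, 13] rely on the known complexity gaps on trees, such as that of Chang and Pettie [10], or on their proofs. No such classification is available for bounded treewidth, so the simulation has to be efficient by itself.

**Results.** Let $\mathcal G$ be a minor-closed class of bounded treewidth that is closed under disjoint unions. Suppose that an LCL has randomized online-LOCAL locality $T(n)$ on $\mathcal G$. We show that it can be solved deterministically in the LOCAL model

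- in $O(n^\epsilon\, T(O(n)))$ rounds, for every $\epsilon>0$;
- in polylogarithmically many rounds, if $T$ is polylogarithmic;
- in $T(n\log^{O(1)}n)\log^{O(1)}n$ rounds, if the online algorithm is deterministic.

This is **Theorem 4**. For quantum algorithms without shared entanglement, we obtain $T(2n)\log^{O(1)}n$ rounds (**Theorem 5**). In contrast, there is an LCL on planar graphs that takes $O(\log n)$ rounds with shared randomness and $\Omega(\sqrt n)$ deterministic rounds (**Theorem 6**). Bounded treewidth is therefore the exact boundary (**Theorem 7**).

A nearly logarithmic overhead is unavoidable, since sinkless orientation on trees takes $\Omega(\log n)$ deterministic rounds but $O(\log\log n)$ randomized rounds [7, 9, 17]. Our results say nothing about sublogarithmic complexities.

**Techniques.** We first compute a *barrier*: a union of small, well-separated clusters whose removal leaves small components (**Theorem 3**). Such sets exist because graphs of bounded treewidth have asymptotic dimension one [6], and we show how to find them locally. We peel off, in $O(\log n)$ iterations, subgraphs that are attached through at most two bags of a tree decomposition. This kind of peeling goes back to Miller and Reif [19], and Konrad and Zamaraev [18] used it in the LOCAL model for chordal graphs. Their bags are cliques. Ours may contain distant nodes, so we split each boundary into groups of nearby nodes, and we contract the neighborhood of the barrier in a way that never shortens a path within a group.

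Near the barrier, we repeatedly replace a subgraph with a small boundary by a representative of the same *type*, as in [10] and in protrusion replacement [5]. We then cut the representative into one part per group. The online algorithm tells us how to cut. We show it the deep interior of each representative once. Any later copy of a cut-off part might turn out to be attached to this interior, so the algorithm must label all these copies compatibly with it. A union bound over possible attachments also appears in [13].

The main obstacle is that a representative may have shortcuts that the original subgraph lacks. Our types therefore record approximate distances. Finer types lose less distance, but they make the behavior of the online algorithm harder for an oblivious adversary to guess. The bounds of Theorem 4 come from two settings of this trade-off.

**Outline.** Section 2 contains definitions and tools, and Section 3 computes barriers. We extract reduction rules from an online algorithm in Section 4 and apply them distributively in Section 5. Section 6 treats quantum algorithms without shared entanglement, and Section 7 gives the lower bound on planar graphs. We conclude in Section 8.

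## 2 Preliminaries

**Notation for Graphs.** We write $N_t[U]$ for the set of nodes within distance $t$ of $U$. The graph $G^s$ joins nodes at distance at most $s$ in $G$. The *weak diameter* of a node set is the largest distance in $G$ between two of its nodes. We refer to the vertices of a tree decomposition as *bags*. Throughout, $k$ bounds the treewidth, and
$$b=2k+2,\qquad \gamma=20^{b^2}.$$
Hidden constants may depend on the graph class and the LCL.

**LCL Problems.** An LCL $\Pi$ consists of a degree bound $\Delta$, a radius $r\ge1$, finite input and output alphabets, and a list of allowed labeled rooted graphs. An *instance* is a simple graph of maximum degree at most $\Delta$ with input labels. An output labeling *satisfies* a node if the labeled subgraph induced by its radius-$r$ ball is on the list. An algorithm solves $\Pi$ on $\mathcal G$ if it satisfies all nodes of every instance whose graph is in $\mathcal G$.

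**Online Algorithms.** An adversary fixes an $N$-node instance with identifiers and an order of its nodes. When $v$ is *queried*, an algorithm with locality $T$ learns $N_T[v]$, with inputs, identifiers and incident edges, and must label $v$. It knows $N$ and remembers all earlier queries. A randomized algorithm is a distribution over deterministic ones, which we call *seeds*. Unless stated otherwise, it fails with probability at most $1/N$ on every fixed instance and order. Locality bounds $T(\cdot)$ are nondecreasing and at least $1$.

**Two Known Results.** Let $Q$ and $Z$ be graphs with ordered boundaries of the same size. Then $Q\oplus Z$ is obtained from their disjoint union by identifying corresponding boundary nodes. We call $Q$ and $Q'$ *$\mathcal G$-equivalent* if their boundaries have the same size and, for all $Z$, we have $Q\oplus Z\in\mathcal G$ exactly when $Q'\oplus Z\in\mathcal G$. Minor-closed classes are definable in monadic second-order logic by [22], and hence recognizable by [11]:

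**Theorem 1 ([11, 22]).** *If $\mathcal G$ is minor-closed, then $\mathcal G$-equivalence has finitely many classes on graphs with at most $b$ boundary nodes.*

**Theorem 2 ([16, 23]).** *Suppose that a procedure handles the nodes one at a time, reading and writing only within distance $t$ of the current node. Then its outcome, for some order of the nodes, can be computed in $t\log^{O(1)}n$ deterministic LOCAL rounds.*

**Marked Bags and Groups.** We use two elementary facts repeatedly.

**Lemma 1.** *Any $q$ bags of a tree decomposition are contained in a set of at most $2q$ marked bags such that every component of the unmarked part of the tree is adjacent to at most two marked bags.*

*Proof.* Also mark the bags of degree at least three in the minimal subtree containing the given bags. ∎

**Lemma 2.** *Let $A$ be a set of at most $b$ points in a metric space, where infinite distances are allowed, and let $\rho_0$ be a positive integer. There is an integer $\rho\in[\rho_0,\gamma\rho_0]$ and a partition of $A$ into groups such that distances within a group are at most $\rho$ and distances between groups exceed $20\rho$.*

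*Proof.* For some $\rho=20^t\rho_0$ with $0\le t\le b^2$, no distance in $A$ lies in $(\rho,20\rho]$. Being at distance at most $\rho$ is then an equivalence relation. ∎

## 3 Computing a Barrier

In this section, $G$ is any graph of treewidth at most $k$, and $s\ge 1$ is an integer. An *$s$-barrier* is a node set $X$ such that all components of $G-X$ and all components of $G^s[X]$ have weak diameter $O(s\log n)$ in $G$.

### 3.1 Algorithm

The algorithm maintains disjoint connected node sets, called *cells*. Two cells are adjacent in the graph $M$ if an edge of $G$ joins them. Thus $M$ is a minor of $G$ and has treewidth at most $k$. Some cells are *centers*. Every node of $G$ is *live*, *dead*, or in $X$.

Let $\mu=28b^2$ and $R=\gamma(s+1)$. For a set $I$ of cells, let $A(I)$ be the set of cells outside $I$ with a neighbor in $I$. We call $I$ *good* if

- $|A(I)|\le b$,
- $M[I\cup A(I)]$ is connected, and
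- $I$ contains at least $2b$ and at most $\mu$ centers.

Two sets of cells are *apart* if they are disjoint and non-adjacent.

> **Algorithm 1.** Computing an $s$-barrier.
>
> Initially, every node is live and forms a cell, every cell is a center, and $X=\emptyset$. While $M$ is nonempty:
>
> 1. Delete every component of $M$ with at most $\mu$ centers. Its live nodes die.
> 2. Choose a maximal family $\mathcal F$ of good sets that are pairwise apart.
> 3. For each $I\in\mathcal F$, let $A=A(I)$. Obtain $\rho$ from Lemma 2, applied to $A$ with the distances of $M[I\cup A]$ and $\rho_0=s+1$. For $c\in I$, let $h(c)$ be its distance from $A$. Then, inside $I$:
>    - (a) Move the live nodes of cells with $h=2\rho$ to $X$. The live nodes of cells with $h>2\rho$ die.
>    - (b) Delete the cells with $h>3\rho$.
>    - (c) Merge each component of the cells with $\rho<h\le3\rho$ into one cell.
>    - (d) Replace the centers in $I$ by the cells of $A$.

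### 3.2 Analysis

We first show that merging cells distorts distances only additively.

**Lemma 3.** *After $i$ iterations, the following hold.*

1. *Every neighbor of a live node is live or in $X$, and every node within distance $s$ of a live node lies in a cell.*
2. *Every cell is within distance $R+1$ of a center in $M$.*
3. *If $u$ and $v$ lie in cells $c$ and $c'$, then $\mathrm{dist}_G(u,v)\le \mathrm{dist}_M(c,c')+8Ri$.*
4. *Every component of $G^s[X]$ is contained in a single cell, either present or deleted.*

*Proof.* The claims hold initially and are preserved by Step 1. Consider Step 3 for a set $I\in\mathcal F$.

(1) A node that stays live lies outside $I$ or in a cell with $h<2\rho$. None of its neighbors dies in $I$, and its cell is at distance more than $\rho>s$ from the deleted cells of $I$.

(2) By following decreasing values of $h$, every remaining cell of $I$ reaches $A$ in at most $\rho+1$ steps. For a cell outside all sets of $\mathcal F$, an old shortest path to a center either avoids these sets or first meets a new center.

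(3) Every undeleted cell of $I$ is within distance $3\rho$ of exactly one group of $A$ in $M[I\cup A]$, and adjacent undeleted cells belong to the same group. Take a shortest path in the new graph $M$. A stretch of this path that leaves $A$, runs through $I$, and returns to $A$ thus joins two cells of one group. If it avoids the merged cells, it is also a path in the old graph. Otherwise it is longer than $\rho$, and we replace it by an old path of length at most $\rho$.

If the path starts in $I$, we replace its initial stretch by an old path of length at most $4\rho$ from the old cell of $u$. We treat its end in the same way. A path that never leaves $I$ is replaced by one of length at most $7\rho$. Hence the old cells of $u$ and $v$ are at distance at most $\mathrm{dist}_M(c,c')+8R$.

(4) Let $x$ be a node moved to $X$. By (1), the ball $N_s[x]$ is covered by old cells. These form a connected set and satisfy $|h-2\rho|\le s$, so they are merged into one cell. Thus every edge of $G^s[X]$ at a new node lies within a cell. An old component that meets this cell is contained in it by induction. ∎

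Next, we show that every iteration removes many centers.

**Lemma 4.** *If a component of $M$ has $p>\mu$ centers, then it contains at least $p/(\mu(\mu+b))$ members of $\mathcal F$.*

*Proof.* Restrict $M$ and $\mathcal F$ to this component. Let $Z$ consist of the centers in $I$ and the cells of $A(I)$, for all $I\in\mathcal F$. Then $|Z|\le(\mu+b)|\mathcal F|$.

Take a rooted tree decomposition of width at most $k$ and maximum degree three. By duplicating bags, we may assign the centers to distinct bags containing them. Repeatedly select a lowest bag whose subtree has more than $\mu$ assigned centers, and disregard that subtree from then on. This selects at least one and at most $p/\mu$ bags. Also select a bag containing each cell of $Z$. Lemma 1 gives $q\le2(p/\mu+|Z|)$ marked bags. The unmarked part of the tree has at most $3q$ components.

Let $J$ be the set of cells that occur only in the bags of one such component. Then $J$ avoids $Z$, contains at most $\mu$ centers, and satisfies $|A(J)|\le b$. We claim that $J$ contains fewer than $2b^2$ centers.

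Suppose otherwise, and consider the components of $M[J]$ that contain a center. Each avoids $Z$, so it is apart from every member of $\mathcal F$. Each has a neighbor in $A(J)$, since $M$ is connected and $J\ne V(M)$. Hence some cell of $A(J)$ is adjacent to such components with at least $2b$ centers in total. Their union is good, which contradicts the maximality of $\mathcal F$.

It follows that
$$p\le (k+1)q+3q\cdot2b^2\le 7b^2q\le p/2+14b^2|Z|.$$
Therefore $p\le\mu|Z|\le\mu(\mu+b)|\mathcal F|$. ∎

### 3.3 Distributed Implementation

**Theorem 3.** *On graphs of treewidth at most $k$, an $s$-barrier can be computed in $s\log^{O(1)}n$ deterministic LOCAL rounds.*

*Proof.* Each member of $\mathcal F$ removes at least $2b$ centers and adds at most $b$. By Lemma 4, the number of centers drops by a constant factor per iteration. By Lemma 3(2), the algorithm stops after $O(\log n)$ iterations, and by Lemma 3(1) no node is then live.

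A component deleted in Step 1 is connected and covered by $O(1)$ balls of radius $R+1$. The same holds for $M[I\cup A(I)]$ when $I$ is good. These graphs have diameter $O(s)$, so by Lemma 3(3) their nodes form a set of weak diameter $O(s\log n)$ in $G$. By Lemma 3(1), the nodes that die together in one of them have all their other neighbors in $X$. Hence the components of $G-X$ have weak diameter $O(s\log n)$. The same bound for $G^s[X]$ follows from Lemma 3(3) and (4).

Steps 1 and 3 inspect balls of radius $O(s)$ in $M$, which takes $O(s\log n)$ rounds. For Step 2, we handle the nodes one at a time. A node adds a good set containing its cell whenever there is one that is apart from all sets chosen so far. This procedure has radius $O(s\log n)$, and Theorem 2 applies. ∎

## 4 Simulating Online Algorithms: Reduction Rules

In Sections 4 and 5, $\mathcal G$ is minor-closed, closed under disjoint unions, and of treewidth at most $k$. We fix an LCL $\Pi$, integers $n\ge2$ and $L\ge1$, and a real $\lambda>1$. We also fix an online algorithm $\mathcal A$ with locality $T\le n$ on $N$-node instances from $\mathcal G$. Let
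$$\rho_0=T+2r+1,\qquad\theta=\gamma\rho_0 .$$

### 4.1 Pieces and Cuts

**Decorated Graphs.** A *decorated graph* is an instance $H$ with a family of nonempty node sets, called *blocks*. Each block $B$ has

- a positive integer, its *generation*;
- a *wall* $W(B)$ with $N_{T+1}[W(B)]\subseteq B$;
- a set of *permitted* labelings of its wall.

Any two blocks are disjoint, or one has smaller generation and is contained in the other. A *solution* of $H$ is a labeling that satisfies all nodes and is permitted on all walls.

We write $\delta_H$ for the distance in the graph obtained from $H$ by identifying each maximal block to a single point. If a node set $U$ splits no block, then $H[U]$ inherits the blocks inside $U$.

**Pieces.** A *piece* is a decorated graph $Q$ with an ordered boundary $A$ of at most $b$ nodes that lie in no block. Its *collar* is the input-labeled graph $Q[N_{2r}[A]]$ with boundary $A$. An *inner solution* is a labeling of $Q$ that is permitted on all walls and satisfies all nodes at distance more than $r$ from $A$. The *trace* of $Q$ is the set of restrictions of inner solutions to the collar. We identify isomorphic collars along a fixed isomorphism.

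**Lemma 5.** *Let $Q$ and $Q'$ be pieces with the same collar, and let the trace of $Q'$ be contained in that of $Q$. Let $\varphi'$ be a labeling of $Q'\oplus Z$ that is an inner solution on $Q'$. Then there is a labeling $\varphi$ of $Q\oplus Z$ such that:*

1. *$\varphi$ is an inner solution on $Q$, and its restriction to $Q$ depends only on the restriction of $\varphi'$ to $Q'$;*
2. *$\varphi$ agrees with $\varphi'$ on $Z$ and on the collar;*
3. *$\varphi$ and $\varphi'$ satisfy the same nodes of $Z\cup N_r[A]$.*

*In particular, if $\varphi'$ is a solution, then so is $\varphi$.*

*Proof.* Keep the labels on $Z$, and choose an inner solution of $Q$ that agrees with $\varphi'$ on the collar. The radius-$r$ ball of a node in $Z\cup N_r[A]$ lies within $Z$ and the collar, so it is unchanged. The ball of any other node of $Q$ is the same in $Q$ as in $Q\oplus Z$. ∎

**Cutting a Piece.** Apply Lemma 2 to the boundary of a piece $Q$, with the metric $\delta_Q$ and the above $\rho_0$. Take the smallest valid $\rho\le\theta$, and let $A_1,A_2,\dots$ be the groups. Put $h_j(v)=\delta_Q(v,A_j)$ and $h=\min_j h_j$, where $h=\infty$ if the boundary is empty. Define
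$$B_j=\{\rho<h_j\le6\rho\},\qquad W_j=\{2\rho<h_j\le4\rho\},$$
$$C=\{h>6\rho\},\qquad Y=\{h>8\rho\}.$$
We call $Q[C]$ the *core* of $Q$. The functions $h_j$ are constant on blocks and change by at most one along an edge. So none of these sets splits a block, and
$$N_{T+1}[W_j]\subseteq B_j,\qquad N_{T+1}[Y]\subseteq C. \tag{1}$$

Now let $y$ be a labeling of $Y$. The *stub* $S_j$ is the piece $Q[\{h_j\le6\rho\}]$ with boundary $A_j$. If $B_j\neq\emptyset$, we add $B_j$ to this stub as a new block with wall $W_j$. A labeling of $W_j$ is permitted if, together with $y$, it extends to a solution of $Q[B_j\cup C]$. Let $Q^{\rm cut}$ be the disjoint union of the stubs, with boundary $A$. As a graph, it is an induced subgraph of $Q$.

**Lemma 6 (Cutting Lemma).** *Suppose that $y$ extends to a solution of the core. Then $Q^{\rm cut}$ has the same collar as $Q$, and its trace is contained in the trace of $Q$. Moreover, for all $a,a'\in A_j$,*
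$$\delta_Q(a,a')\le\min\{\theta,\ \delta_{S_j}(a,a')\}.$$

*Proof.* The collars agree because $\rho\ge2r$. Let $\varphi$ be an inner solution of $Q^{\rm cut}$. For each $j$ with $B_j\ne\emptyset$, choose a solution $\chi_j$ of $Q[B_j\cup C]$ that agrees with $\varphi$ on $W_j$ and with $y$ on $Y$. Label $Q$ by

- $\varphi$ on $\{h\le4\rho\}$,
- $\chi_j$ on $\{2\rho<h_j\le10\rho\}$, which is empty if $B_j$ is empty, and
- $y$ on $Y$.

The sets $\{h_j\le10\rho\}$ are pairwise disjoint, and $h=h_j$ on them. So the three prescriptions cover $Q$ and agree where they overlap.

The radius-$r$ ball of a node lies in the first set if $h\le3\rho$, in a set of the second kind if $3\rho<h\le9\rho$, and in $Y$ if $h>9\rho$. In each case it is also the node's ball in the graph from which the labels were taken. Every block of $Q$ lies in one of these sets as well. We have thus obtained an inner solution of $Q$ that agrees with $\varphi$ on the collar.

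For the last claim, we have $\delta_Q(a,a')\le\rho\le\theta$. A path between $a$ and $a'$ that visits the new block is longer than $\rho$. Any other path is also available in $Q$. ∎

### 4.2 Rules

We define the stubs of generation $i$ inductively, for $i=1,\dots,L+1$.

An *$i$-assembly* is a decorated graph built from a set of *skeleton nodes* by attaching *parts*. A part is either an edge or a copy of a stub of generation less than $i$. Its *terminals* are its endpoints or its boundary nodes, and they are identified with distinct skeleton nodes having the same inputs. Different parts share no edges and no other nodes. We require the result to be an instance from $\mathcal G$ with at most $n$ nodes.

An *$i$-piece* is an $i$-assembly with a boundary of at most $b$ skeleton nodes. The *type* of an $i$-piece $Q$ consists of

1. the number $i$;
2. its collar and its trace;
3. its $\mathcal G$-equivalence class;
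4. for each pair of distinct boundary nodes $a,a'$, the value $\lfloor\log_\lambda\delta_Q(a,a')\rfloor$ if $\delta_Q(a,a')\le\theta$, and $\infty$ otherwise.

There are only $O(1)$ collars and traces, and $\theta\le n^{O(1)}$. By Theorem 1, the total number of types is at most
$$K=\big\lceil\kappa_0 L\,(2+\log_\lambda n)^{b^2}\big\rceil$$
for a constant $\kappa_0\ge 2$.

For each type $\tau$ of $i$-pieces, let the *representative* $Q_\tau$ be an $i$-piece of this type with the fewest nodes. We break ties by a fixed enumeration of the ways to attach parts. A *rule* chooses a labeling $y_\tau$ of the set $Y$ of $Q_\tau$. The resulting stubs, and their new blocks, have generation $i$. The rule is *sound* if every $y_\tau$ extends to a solution of the core of $Q_\tau$.

### 4.3 Analysis

The following lemma is the only place where we use the online algorithm.

**Lemma 7 (Rule Lemma).** *There is a constant $\kappa\ge1$ such that, if $N\ge Kn$ and $\mathcal A$ fails with probability less than $2^{-\kappa K}/n$, then a sound rule exists.*

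*Proof.* For every seed $\omega$, we define a rule and an instance $E(\omega)$, which we call the *experiment*.

Go through the types in order of generation. For each type $\tau$, add a disjoint copy $C_\tau$ of the core of $Q_\tau$. Query the walls of its blocks in order of increasing generation, and then query $Y$, skipping nodes that were queried before. Let $y_\tau$ be the answers on $Y$. These answers do not depend on later copies, so the next generation is well defined. Finally, pad the instance to $N$ nodes with isolated nodes, and query all remaining nodes. Identifiers are assigned in order of creation.

Consider a block $B$ of $E(\omega)$. It is a copy of a set $B_j$ of some representative $Q_\tau$, and it lies in a core that was added after $C_\tau$. Define the *test* $E_B$ by deleting all edges that leave $B$, and then joining $B$ to $C_\tau$ exactly as $B_j$ is joined to $C$ in $Q_\tau$. We keep the identifiers and the query order. The experiment and all tests are disjoint unions of isolated nodes and subgraphs of representatives. Hence they are instances from $\mathcal G$.

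*Views.* We claim that $\mathcal A$ has the same view in $E(\omega)$ and $E_B$ until all of $W(B)$ has been queried. Let $v$ be a node queried up to that moment. It suffices to show that no deleted or added edge is incident with $N_T[v]$.

Suppose that $v$ lies in $C_\tau$, in $W(B)$, or in the wall of a block inside $B$. By (1) and the definition of a wall, its radius-$(T+1)$ ball stays inside $C_\tau$ or $B$, respectively. This holds both in the experiment and in $Q_\tau$, so no changed edge is incident with $N_T[v]$. Otherwise, $v$ lies in a third core, or in the wall of a block that is disjoint from $B$ and $C_\tau$. Its radius-$(T+1)$ ball then avoids both $B$ and $C_\tau$. This proves the claim.

*Choice of the seed.* By Lemma 5, the trace of an $i$-piece depends on the permitted labelings of its stubs only through the traces of these stubs. The other entries of a type do not depend on permitted labelings at all. Inductively, the graphs, blocks and walls of all representatives are thus determined by the list of traces of all stubs.

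There are at most $bK$ stubs, each with $O(1)$ possible traces. So, as $\omega$ varies, only $2^{O(K)}$ different experiments occur. Blocks of the same generation are disjoint, so each experiment has at most $(L+1)Kn$ tests. In total, there are at most $2^{\kappa K}n$ experiments and tests, for a suitable constant $\kappa$. By the union bound, some seed $\omega$ is correct on all of them. Fix this seed.

*Soundness.* We show by induction on the generation that the output on $E(\omega)$ is permitted on every wall. Let $B$ and $\tau$ be as above. The walls of the blocks in $C_\tau$, and of the older blocks inside $B$, have smaller generation than $B$. They are queried before $W(B)$, and so is the set $Y$ of $C_\tau$.

By the claim on views, the output on $E_B$ agrees with the output on $E(\omega)$ on all these sets and on $W(B)$. It also satisfies every node of $E_B$. By the induction hypothesis, its restriction to $B\cup C_\tau$ is therefore a solution of $Q_\tau[B_j\cup C]$. This solution extends both $y_\tau$ and the labeling of $W(B)$, so the latter is permitted.

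Consequently, the output on each $C_\tau$ is a solution of the core that extends $y_\tau$. ∎

Fix a sound rule. Let $H=Q\oplus Z$ be an $(L+1)$-assembly, where $Q$ is an $i$-piece of type $\tau$ with $i\le L$, and $Z$ consists of the boundary, the other skeleton nodes and the other parts. To *reduce* $Q$ means to replace $H$ by $H'=Q_\tau^{\rm cut}\oplus Z$. This removes the skeleton nodes of $Q$ that are not on its boundary.

**Lemma 8.** *For a sound rule, the following hold.*

1. *Every $(L+1)$-assembly has a solution.*
2. *$H'$ is an $(L+1)$-assembly.*
3. *Every solution of $H'$ yields a solution of $H$ with the same labels on $Z$. Its labels on $Q$ depend only on the labels of the new stubs.*
4. *If $a,a'$ are terminals of a new stub $S$, then $\delta_Q(a,a')\le\lambda\min\{\theta,\delta_S(a,a')\}$.*

*Proof.* (1) View the assembly as an $(L+1)$-piece with empty boundary. Its representative is its own core and thus has a solution. The two pieces have the same trace, so the assembly has a solution too.

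(2) Since $Q$ and $Q_\tau$ have the same collar and are $\mathcal G$-equivalent, $Q_\tau\oplus Z$ is an instance from $\mathcal G$. It has at most $n$ nodes by the minimality of $Q_\tau$, and $H'$ is a subgraph of it.

(3) This follows from Lemmas 5 and 6.

(4) By Lemma 6, $\delta_{Q_\tau}(a,a')\le\min\{\theta,\delta_S(a,a')\}$. By the last entry of the type, $\delta_Q(a,a')\le\lambda\,\delta_{Q_\tau}(a,a')$. ∎

## 5 Simulating Online Algorithms: Distributed Implementation

Let $G$ be an $n$-node instance from $\mathcal G$. We regard it as an assembly whose parts are its edges. We will use reductions to remove a thick neighborhood of a barrier, so that only small components remain.

### 5.1 Algorithm

Let $g\ge2$ be an integer, and set
$$L=\lfloor\log_g n\rfloor+2,\qquad \sigma=\lceil\lambda^L\theta\rceil,\qquad m=2bg,\qquad s=2(Lm+1)\sigma .$$
A rule is a finite object that does not depend on $G$. All nodes use the same sound rule.

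Given an $s$-barrier $X$, *band $t$* is the set of nodes $v$ of $G$ with $t\sigma\le\mathrm{dist}_G(v,X)<(t+1)\sigma$. A *region* is a component of the subgraph of $G$ induced by bands $0,\dots,Lm$. The nodes of $X$ in a region lie in one component of $G^s[X]$. Hence every region has weak diameter $O(s\log n)$.

> **Algorithm 2.** Deterministic simulation.
>
> 1. **Barrier Phase.** Compute an $s$-barrier $X$.
> 2. **Reduction Phase.** In each region, one node collects the region, sets $t_1=Lm$, and does the following for $i=1,\dots,L$.
>    - (a) Let $F_i$ be the set of remaining skeleton nodes of the region in band $t_i$. Call those in lower bands *inner*.
>    - (b) Reduce $i$-pieces as in Lemma 10, so that at most $2b|F_i|$ inner nodes remain.
>    - (c) If $i<L$, let $t_{i+1}$ be the index of a band among $t_i-m,\dots,t_i-1$ with the fewest remaining skeleton nodes of the region.
> 3. **Solution Phase.** Solve every component of the resulting assembly by exhaustive search.
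> 4. **Lifting Phase.** In each region, undo the reductions in reverse order, using Lemma 8(3).

Here, two skeleton nodes are in the same *component* if a chain of parts connects them.

### 5.2 Analysis

We first bound how far apart the terminals of a part can be in $G$.

**Lemma 9.** *If $a,a'$ are terminals of a stub $S$ created in iteration $i$, then*
$$\mathrm{dist}_G(a,a')\le\lambda^i\min\{\theta,\delta_S(a,a')\}\le\sigma .$$

*Proof.* We use induction on $i$. Let $S$ arise from reducing $Q$. Every block lies inside a part. So a $\delta_Q$-shortest path from $a$ to $a'$ splits into segments, each of which joins two terminals of an edge or of an older stub. By the induction hypothesis, $\mathrm{dist}_G(a,a')\le\lambda^{i-1}\delta_Q(a,a')$. Now apply Lemma 8(4). ∎

**Lemma 10.** *In iteration $i$, one can reduce $i$-pieces within the region so that only inner skeleton nodes are removed, and at most $2b|F_i|$ of them remain.*

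*Proof.* Call a part *active* if it has an inner terminal. By Lemma 9, all its terminals are inner or in $F_i$. We maintain a tree decomposition on the inner nodes and $F_i$ with three properties:

- the terminals of each active part lie in a common bag;
- bags have at most $b$ nodes;
- adjacent bags share at most $k+1$ nodes.

For $i=1$, a tree decomposition of the region of width at most $k$ has these properties.

Assign each active part to a bag containing its terminals. Select one bag containing each node of $F_i$. Lemma 1 extends these to at most $2|F_i|$ marked bags.

Let $\mathcal P$ be a component of the unmarked part of the tree. Its nodes and the parts assigned to its bags form an $i$-assembly $Q$. As boundary of $Q$, we take the nodes that also lie in a marked bag. They lie in at most two intersections of adjacent bags, so there are at most $b$ of them. Any other skeleton node of $Q$ is inner and occurs only in bags of $\mathcal P$. All parts containing it are therefore active and belong to $Q$. Hence $Q$ is an $i$-piece that meets the rest of the assembly only in its boundary, and we can reduce it.

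We do this for every $\mathcal P$. All remaining inner nodes then lie in marked bags, which gives the bound.

Finally, replace each $\mathcal P$ by a single bag consisting of the boundary of its piece. This bag contains the terminals of the new stubs, and its intersections with the adjacent marked bags are the old ones. Restricting all bags to the bands up to $t_{i+1}$ gives the decomposition for the next iteration. ∎

**Lemma 11.** *Given a sound rule, Algorithm 2 solves $\Pi$ on $G$ in $gL\lambda^L\,T\log^{O(1)}n$ rounds.*

*Proof.* By Lemma 10 and Step 2(c), we have $|F_{i+1}|\le 2b|F_i|/m=|F_i|/g$. Since $|F_1|\le n<g^{L-1}$, the set $F_L$ is empty. The last iteration therefore removes all inner nodes. As $t_L\ge m\ge2$, every remaining skeleton node is at distance at least $2\sigma$ from $X$.

By Lemma 9, the terminals of a remaining part are joined in $G$ by paths of length at most $\sigma$, and these paths avoid $X$. So the skeleton nodes of each component of the final assembly lie in one component of $G-X$. They can be collected in $O(s\log n)$ rounds.

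Reductions in different regions involve disjoint sets of nodes, so we may view all reductions as one sequence. By Lemma 8(2), the result is an $(L+1)$-assembly, and by Lemma 8(1) it has a solution. Hence every component has a solution, and any choice of such solutions combines into a solution of the whole assembly.

By Lemma 8(3), undoing the reductions gives a solution of $G$. A region needs only the labels of its own skeleton nodes and stubs for this.

The first phase takes $s\log^{O(1)}n$ rounds by Theorem 3, and the others take $O(s\log n)$ rounds. Finally, $s=O(gL\lambda^LT)$. ∎

It remains to choose the parameters.

**Theorem 4.** *Let $\mathcal G$ be a minor-closed class of bounded treewidth that is closed under disjoint unions. Suppose that an LCL $\Pi$ has a randomized online-LOCAL algorithm with locality $T(n)$ on $\mathcal G$. Then $\Pi$ can be solved on $\mathcal G$ in the deterministic LOCAL model within each of the following numbers of rounds, where $c$ and $c_\epsilon$ are constants.*

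1. *$O(n^\epsilon\,T(c_\epsilon n))$, for every $\epsilon>0$.*
2. *$O(T(2^{\log^c n})\log^c n)$. This is polylogarithmic if $T$ is.*
3. *$O(T(n\log^c n)\log^c n)$, if the online algorithm is deterministic.*

*Proof.* We choose $g$ and $\lambda$, which determine $L$ and $K$. For a randomized algorithm, we take $N=\lceil2^{\kappa K}n\rceil+1$. For a deterministic one, we take $N=Kn$. If $T(N)>n$, every node collects its whole component and solves it; a solution exists because the instance padded to $N$ nodes has one. Otherwise, Lemma 7 provides a sound rule, and Lemma 11 applies with $T=T(N)$.

For (1), assume $\epsilon<1$, and take $g=\lceil n^{\epsilon/4}\rceil$ and $\lambda=n^{\epsilon^2/24}$. Then $L\le6/\epsilon$ and $\lambda^L\le n^{\epsilon/4}$. Moreover, $K$ is bounded in terms of $\epsilon$, so $N=O(n)$.

For (2) and (3), take $g=2$ and $\lambda=1+1/L$. Then $L=O(\log n)$, $\lambda^L\le e$, and $K=O(\log^{2b^2+1}n)$. ∎

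## 6 Quantum Algorithms without Shared Entanglement

A *bounded-dependence* solution with locality $T$ is a non-signaling output distribution with locality $T$ in which node sets at distance more than $2T$ have independent outputs. As before, it may fail with probability $1/N$ on $N$-node instances. Every $T$-round quantum algorithm without shared entanglement gives such a solution [1].

Here the barrier alone suffices. We combine sampling on distant clusters, as in [3, 12], with conditional expectations, as in [15].

**Theorem 5.** *Let $\mathcal G$ be as in Theorem 4. If an LCL has a bounded-dependence solution with locality $T(n)$ on $\mathcal G$, then it can be solved on $\mathcal G$ in $T(2n)\log^{O(1)}n$ deterministic LOCAL rounds.*

*Proof.* Consider the given distribution on $G$ padded with $n$ isolated nodes. Let $T=T(2n)$ and $s=2T+2r$. Compute an $s$-barrier $X$, and let $X_1,X_2,\dots$ be the components of $G^s[X]$. The sets $Z_j=N_r[X_j]$ are pairwise at distance more than $2T$. Their outputs are thus independent, and the distribution on $Z_j$ is determined by its radius-$T$ neighborhood. Let $Z=\bigcup_jZ_j$.

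Define two kinds of bad events for a labeling of $Z$:

- for each $j$, some node of $X_j$ is not satisfied;
- for each component $J$ of $G-X$, no labeling of $J\setminus Z$ satisfies all nodes of $J$.

These are well defined, since the radius-$r$ balls concerned lie in $Z$ and in $J\cup Z$, respectively. There are at most $n$ bad events, each of probability at most $1/(2n)$. Each depends only on a set of weak diameter $O(s\log n)$.

Fix the labels of the sets $Z_j$ one at a time, never increasing the conditional expected number of bad events. By independence, each choice needs information only from distance $O(s\log n)$, so Theorem 2 applies. In the end, no bad event occurs, and every component of $G-X$ completes its labeling by exhaustive search. ∎

## 7 Lower Bound on Planar Graphs

We now show that the bound on the treewidth is needed. Our problem is a variant of the one of Balliu et al. [4], in which the rows of a grid are monochromatic and one row must match an input bit. Their instances have a tree on top of every column and are not planar. We avoid these trees by using random bits only in the lowest $O(\log n)$ rows.

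**Theorem 6.** *There is an LCL with $\Delta=4$ that can be solved on all instances in $O(\log n)$ rounds with shared randomness, but requires $\Omega(\sqrt n)$ deterministic LOCAL rounds on planar graphs.*

*Proof.* *The problem.* The input of a node $v$ consists of coordinates in $\mathbb Z_3^2$ and a bit $\beta(v)$. We write $u=\mathrm{left}(v)$ if $u$ and $v$ are adjacent, their coordinates are $(x-1,y)$ and $(x,y)$, and neither has another neighbor with the coordinates of the other. We define $\mathrm{up}(v)$ in the same way, using $(x,y+1)$. These are partial injections, and we call their inverses $\mathrm{right}$ and $\mathrm{down}$.

A *row* is a maximal path or cycle of left steps. A *corner* is a node for which neither $\mathrm{right}$ nor $\mathrm{down}$ exists. A node $v$ is *regular* if $\mathrm{left}(v)$ does not exist, or if for each $f\in\{\mathrm{up},\mathrm{down}\}$ one of the following holds:

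- neither $f(v)$ nor $f(\mathrm{left}(v))$ exists;
- both exist, and $\mathrm{left}(f(v))=f(\mathrm{left}(v))$.

All other nodes are *defective*.

Every node outputs a bit and a subset of four flags. A flag is allowed at $v$ under the following condition.

| Flag | Condition |
|---|---|
| 1 | $v$ is defective, or $\mathrm{down}(v)$ has flag 1 |
| 2 | $v$ is defective, or $\mathrm{left}(v)$ or $\mathrm{up}(v)$ has flag 2 |
| 3 | $v$ outputs $\beta(v)$, or $\mathrm{right}(v)$ exists, or $\mathrm{up}(v)$ has flag 3 |
| 4 | $\mathrm{left}(v)$ exists, and either $\mathrm{up}(v)$ does not exist or $\mathrm{up}(\mathrm{left}(v))$ has flag 4 |

A node $v$ without flag 1 must output the same bit as $\mathrm{left}(v)$, if that node exists. Every corner must have flag 2, 3 or 4.

*Upper bound.* Let $\ell=\lceil2\log_2 n\rceil$, and let $\xi_0,\dots,\xi_{\ell-1}$ be shared random bits. A row is *short* if it is a path with at most $\ell$ nodes. The nodes of a short row output the bit $\beta$ of its right end. Any other node outputs $\xi_t$ if exactly $t<\ell$ consecutive down steps are possible from it, and $0$ otherwise. Every node then sets each flag that is justified by a finite chain of at most $2\ell$ references in the table. This takes $O(\log n)$ rounds, and all flags that are set are allowed.

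If $v$ does not have flag 1, then all nodes within $\ell$ down steps of $v$ are regular. Hence $v$ and $\mathrm{left}(v)$ output the same bit.

Now let $v$ be a corner. If its row is short, then $v$ has flag 3. Suppose next that $\mathrm{up}^t(v)$ exists for all $t<\ell$. If one of these nodes has a right neighbor or lies in a short row, then $v$ has flag 3. Otherwise, they output $\xi_0,\dots,\xi_{\ell-1}$, and $v$ has flag 3 with probability at least $1-n^{-2}$.

In the remaining case, $\mathrm{left}^x(v)$ exists for all $x\le\ell$, and exactly $t<\ell$ consecutive up steps are possible from $v$. Suppose that $v$ does not have flag 2. Then all nodes within $2\ell$ left and up steps of $v$ are regular. By induction on $z$, the nodes $v_{x,z}=\mathrm{up}^z(\mathrm{left}^x(v))$ exist for $x\le\ell$ and $z\le t$. They satisfy $\mathrm{left}(v_{x,z})=v_{x+1,z}$ for $x<\ell$, and no $v_{x,t}$ has an up neighbor. The chain $v_{0,0},v_{1,1},\dots,v_{t,t}$ therefore gives $v$ flag 4.

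By the union bound over the corners, the algorithm fails with probability at most $1/n$.

*Lower bound.* Take a $w\times w$ grid with $w=\lfloor\sqrt n\rfloor$ and its true coordinates modulo 3, padded with isolated nodes. No node is defective, so flags 1 and 2 cannot occur. The corner of the grid cannot have flag 4, since its diagonal ends in a node without a left neighbor. Hence all rows are monochromatic, and some row outputs the bit $\beta$ of its right end.

With fewer than $w-2$ rounds, the outputs in the leftmost column do not depend on the bits $\beta$ in the rightmost column. Choosing each of these bits opposite to the output at the left end of its row makes the algorithm fail. ∎

The *exponent* of an LCL in a model is the infimum of all $\alpha$ for which it can be solved with locality $O(n^\alpha)$.

**Theorem 7.** *Let $\mathcal G$ be a minor-closed class that is closed under disjoint unions. The following are equivalent.*

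1. *$\mathcal G$ has bounded treewidth.*
2. *On $\mathcal G$, every LCL has the same exponent in deterministic LOCAL and in randomized online-LOCAL.*
3. *On $\mathcal G$, the same LCLs have polylogarithmic locality in these two models.*

*The equivalence also holds if randomized online-LOCAL is replaced by the non-signaling model, by quantum-LOCAL with shared entanglement, or by LOCAL with shared randomness.*

*Proof.* Each of the four models simulates LOCAL with shared randomness and is simulated by randomized online-LOCAL [1]. If the treewidth is bounded, Theorem 4 gives (2) and (3). Otherwise, $\mathcal G$ contains all planar graphs [21], and Theorem 6 contradicts both (2) and (3). ∎

## 8 Conclusion

We showed that in graphs of bounded treewidth, global memory, shared randomness and entanglement change neither the exponent of an LCL nor whether it has polylogarithmic complexity. On planar graphs, shared randomness alone changes both.

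For randomized online algorithms of polynomial locality, our overhead is $n^\epsilon$. Can it be made polylogarithmic, as it is for deterministic online algorithms and for bounded-dependence solutions? And can quantum algorithms without shared entanglement achieve a polynomial speedup for an LCL on planar graphs?
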